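\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title[Shifting the explosion time]{Galton--Watson trees near explosion:\\ a short proof by shifting the explosion time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Take a continuous-time Galton--Watson tree with offspring generating function $s-(1-s)^\alpha L(1-s)$, where $\alpha\in(0,1)$ and $L$ is slowly varying, and condition it to explode at time $T$. Harris, Johnston and Pardo proved that its rescaled population size just before $T$ converges in finite-dimensional distributions to a stationary branching process with immigration whose marginals are Gamma$(\alpha,1)$. We give a short proof of this theorem. The likelihood ratio between explosion at $T+a$ and explosion at $T$ is a martingale, and is an exponential function of the population size. These ratios converge to exponentials $H_b$ on which the limiting semigroup acts by $P_tH_b=H_{be^{-t}}$, and the generator and the gamma law are read off from this relation. The same estimate gives convergence in the Skorokhod topology.
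\end{abstract}

\maketitle

\section{Introduction and overview}

\subsection{Explosive branching processes}
Consider a population in which each particle, independently of the others, is replaced at rate one by $k$ children with probability $p_k$. Let $N_t$ be the number of particles at time $t$. We write $\mathbf P_n$ for the law of the process started from $n$ particles, and $\mathbf P=\mathbf P_1$. We assume throughout that
\begin{align}\label{eq:offspring}
f(s):=\sum_{k\geq0}p_ks^k=s-(1-s)^\alpha L(1-s),\qquad \alpha\in(0,1),
\end{align}
where $L:[0,1]\to[0,\infty)$ is positive near zero and slowly varying there. Then $p_0=0$ and $p_1<1$, and in particular $N$ is nondecreasing. The population becomes infinite at a finite \textbf{explosion time} $\tau$, and we put $N_t=\infty$ from then on. Set
\begin{align*}
E(r):=\mathbf P(\tau\leq r),\qquad \beta:=\frac1{1-\alpha},\qquad\text{so that }\alpha\beta=\beta-1.
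\end{align*}

\subsection{Goal of the present article}
Harris, Johnston and Pardo \cite{HJP} found the scaling limit of $E(r)N_{T-r}$, conditional on $\tau=T$, when the remaining time $r$ is small and is measured on a logarithmic scale. Our goal is a simpler proof of this result, their main theorem on the population size \cite[Theorem 2.3]{HJP}, under the same hypotheses. We assume no result of \cite{HJP}. Their theorems on the spine and on the coalescent are not treated here.

\subsection{Overview of the proof}
Let $g_r(n)$ be the density of $\tau$ at $r$ under $\mathbf P_n$. By Bayes' rule, the likelihood ratio
\begin{align}\label{eq:LR}
\frac{g_{T+a-t}(N_t)}{g_{T-t}(N_t)},\qquad 0\leq t<T,
\end{align}
is a martingale given $\tau=T$, for each shift $a\geq0$. When the remaining time $r=T-t$ is small and $a=br$, this ratio is uniformly close to $H_b(E(r)N_{T-r})$, where
\begin{align}\label{eq:H}
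H_b(x):=(1+b)^{\beta-1}\exp\bigl\{-\bigl((1+b)^\beta-1\bigr)x\bigr\},\qquad b>0,\ x\geq0.
\end{align}
Now look at the same martingale at an earlier moment. At remaining time $re^{u}$, the shift $a$ is $be^{-u}$ times the remaining time, so the limiting semigroup sends $H_b$ to $H_{be^{-u}}$. At time zero the martingale equals $E'(T+a)/E'(T)$, which tends to one. So every $H_b$ has mean one under the limiting marginal law, and this characterises Gamma$(\alpha,1)$.

\subsection{Overview of this article}
Section \ref{sec:results} contains the statements and a discussion of earlier work. Section \ref{sec:fixed} establishes the martingale identity and the approximation by $H_b$, and Section \ref{sec:proof} deduces the theorem. Section \ref{sec:paths}, which is not needed for the theorem, treats convergence of paths.

\section{Main results and further discussion}\label{sec:results}

\subsection{Conditioning on the explosion time}
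By the branching property, $\mathbf P_n(\tau>r)=(1-E(r))^n$. We check in Proposition \ref{prop:E} that $E$ has a positive continuous derivative on $(0,\infty)$, so that
\begin{align}\label{eq:g}
g_r(n)=nE'(r)(1-E(r))^{n-1}>0,\qquad r>0,\ n\geq1.
\end{align}
Put $g_r(\infty)=0$. We use the same version $\mathbf P^T$ of $\mathbf P(\,\cdot\mid\tau=T)$ as \cite{HJP}: on the history up to any time $t<T$, its density with respect to $\mathbf P$ is $g_{T-t}(N_t)/g_T(1)$. Its expectation is denoted by $\mathbf E^T$.

\subsection{Main results}
For $\varepsilon>0$ and $t\in\mathbb R$, let
\begin{align*}
Z^{\varepsilon,T}_t:=E(\varepsilon e^{-t})N_{T-\varepsilon e^{-t}}\quad\text{if }\varepsilon e^{-t}\leq T,
\qquad Z^{\varepsilon,T}_t:=E(T)\quad\text{otherwise}.
\end{align*}
With $C_\alpha:=\alpha/\Gamma(2-\alpha)$, define $\mathcal L:=\mathcal L_{\mathrm n}+\mathcal L_{\mathrm s}$ by
\begin{align*}
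\mathcal L_{\mathrm n}\phi(x)&:=-\beta x\phi'(x)+C_\alpha x\int_0^\infty\bigl(\phi(x+u)-\phi(x)\bigr)u^{-1-\alpha}e^{-u}\,\mathrm du,\\
\mathcal L_{\mathrm s}\phi(x)&:=C_\alpha\int_0^\infty\bigl(\phi(x+u)-\phi(x)\bigr)u^{-\alpha}e^{-u}\,\mathrm du.
\end{align*}
These are the branching and immigration parts of a continuous-state branching process with immigration \cite{KW}. We write $\gamma(\mathrm dx)=x^{\alpha-1}e^{-x}\,\mathrm dx/\Gamma(\alpha)$ for the Gamma$(\alpha,1)$ law.

\begin{thm}[Harris, Johnston and Pardo]\label{thm:main}
There is a stationary $(0,\infty)$-valued Markov process $Z=(Z_t)_{t\in\mathbb R}$ with generator $\mathcal L$ and marginal law $\gamma$. For every $T>0$, the finite-dimensional distributions of $Z^{\varepsilon,T}$ under $\mathbf P^T$ converge to those of $Z$ as $\varepsilon\downarrow0$.
\end{thm}

The domain of the generator is made precise in Proposition \ref{prop:limit}. Our estimates are uniform in the population size, which yields the following strengthening with little extra work.

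\begin{cor}\label{cor:paths}
For every $t_0\in\mathbb R$, the convergence in Theorem \ref{thm:main} holds in the Skorokhod space $D([t_0,\infty),\mathbb R)$.
\end{cor}

\subsection{Related work}
The proof in \cite{HJP} expresses conditional Laplace transforms through the generating function of $N_t$ and its derivative. To evaluate these, it introduces an implicitly defined auxiliary time, whose asymptotics come from the inversion and uniform convergence theorems for regularly varying functions. This is done once for the marginals and again for the transitions. The limit is then identified through the L\'evy--Khintchine description of branching processes with immigration.

We share two starting points with that proof: Karamata's theorem applied to the backward equation, and the identity obtained by differentiating the Markov property in the explosion time. What changes is the choice of test functions. The conditional expectations of the ratios \eqref{eq:LR} are known exactly, so there is no implicit equation to solve and no function to invert. A single inequality, \eqref{eq:key}, covers both marginals and transitions. It also constructs the limit, so no theory of continuous-state branching processes is needed.

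The martingale property of \eqref{eq:LR} is an instance of a classical principle: ratios of harmonic functions are harmonic for Doob's $h$-transform \cite{Doob}. For conditional densities of a random time, see Jacod \cite{Jacod}. The corresponding transform for a branching process with given extinction time appears in \cite{AD,LRY}.

Explosive Markov branching processes were studied earlier by Pakes \cite{Pakes} and by Sagitov \cite{Sagitov}, who considered the population size close to $\tau$. As explained in \cite{HJP}, Sagitov's results give a Weibull limit for the explosion time of a large population. Our $H_b(x)$ is the ratio of the values at $1+b$ and at $1$ of the Weibull density $c\mapsto\beta xc^{\beta-1}e^{-xc^\beta}$, so Proposition \ref{prop:ratio} is a density form of that limit. For nonlinear continuous-state branching processes, Li, Foucart and Zhou \cite{LFZ} obtained one-dimensional limit laws just before the random explosion time.

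\section{Fixed-time properties of the conditioned tree}\label{sec:fixed}

Let $C_0$ be the space of continuous functions on $[0,\infty)$ vanishing at infinity, with the supremum norm $\|\cdot\|$.

\subsection{The explosion probability}
The only result on regular variation that we need is Karamata's theorem \cite[Proposition 1.5.10]{BGT}: if $h(y)=y^\alpha L(y)$ with $\alpha<1$ and $L$ slowly varying at zero, then $1/h$ is integrable near zero and
\begin{align}\label{eq:karamata}
\int_0^q\frac{\mathrm dy}{h(y)}\sim\frac{q}{(1-\alpha)h(q)}\qquad\text{as }q\downarrow0.
\end{align}

\begin{proposition}\label{prop:E}
On $(0,\infty)$ we have $0<E<1$, and $E'$ is continuous and positive. As $r\downarrow0$ we have $E(r)\to0$ and, locally uniformly in $c>0$,
\begin{align*}
\frac{E(cr)}{E(r)}\to c^\beta,\qquad \frac{E'(cr)}{E'(r)}\to c^{\beta-1}.
\end{align*}
\end{proposition}

\begin{proof}
The function $h(y)=y^\alpha L(y)=1-y-f(1-y)$ is continuous and positive on $(0,1)$. For $s\in(0,1)$, let $y_s(r)=1-\mathbf E[s^{N_r}]$, where $s^\infty=0$. It lies in $[1-s,1-se^{-r}]$ and solves the backward equation $y_s'=h(y_s)$ \cite[Chapter III]{AN}. Hence $\int_{1-s}^{y_s(r)}\mathrm dy/h(y)=r$. Letting $s\uparrow1$ gives $E(r)\leq1-e^{-r}$ and
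\begin{align*}
\int_0^{E(r)}\frac{\mathrm dy}{h(y)}=r.
\end{align*}
Thus $E>0$ and $E'=h(E)$, and \eqref{eq:karamata} says that $\rho(r):=rE'(r)/E(r)\to\beta$. The two limits now follow from
\[
\frac{E(cr)}{E(r)}=\exp\int_1^c\rho(ur)\,\frac{\mathrm du}u,
\qquad
\frac{E'(cr)}{E'(r)}=\frac{\rho(cr)}{\rho(r)}\cdot\frac{E(cr)}{cE(r)}.\qedhere
\]
\end{proof}

\subsection{Shifting the explosion time}
For $0<r\leq R$ and integers $m,n\geq1$, set
\begin{align*}
Q_{R,r}(n,m):=\mathbf P_n(N_{R-r}=m)\,\frac{g_r(m)}{g_R(n)}.
\end{align*}
For $T\geq r_1>\dots>r_k>0$, the definition of $\mathbf P^T$ gives
\begin{align}\label{eq:markov}
\mathbf P^T(N_{T-r_i}=n_i\text{ for all }i)=Q_{T,r_1}(1,n_1)\,Q_{r_1,r_2}(n_1,n_2)\cdots Q_{r_{k-1},r_k}(n_{k-1},n_k),
\end{align}
because the factors of $g$ telescope. So $N$ is Markov under $\mathbf P^T$, and $Q_{R,r}$ is its transition matrix from remaining time $R$ to remaining time $r$. The martingale property of \eqref{eq:LR} takes the following form.

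\begin{proposition}\label{prop:shift}
For $0<r\leq R$, $a\geq0$ and $n\geq1$,
\begin{align*}
\sum_{m\geq1}Q_{R,r}(n,m)\,\frac{g_{r+a}(m)}{g_r(m)}=\frac{g_{R+a}(n)}{g_R(n)}.
\end{align*}
In particular, taking $a=0$, the matrix $Q_{R,r}$ is stochastic.
\end{proposition}

\begin{proof}
By the Markov property, $\mathbf P_n(\tau>t+u)=\sum_m\mathbf P_n(N_t=m)(1-E(u))^m$ for $t\geq0$ and $u>0$. This is a power series in $1-E(u)\in(0,1)$, so we may differentiate termwise in $u$ to get $g_{t+u}(n)=\sum_m\mathbf P_n(N_t=m)g_u(m)$. Put $t=R-r$ and $u=r+a$, and divide by $g_R(n)$.
\end{proof}

\begin{proposition}\label{prop:ratio}
As $r\downarrow0$, locally uniformly in $b>0$,
\begin{align*}
\eta_b(r):=\sup_{n\geq1}\left|\frac{g_{r+br}(n)}{g_r(n)}-H_b(nE(r))\right|\longrightarrow0.
\end{align*}
\end{proposition}

\begin{proof}
Let $c=1+b$. By \eqref{eq:g} the ratio equals $Ae^{-\theta nE(r)}$, where, by Proposition \ref{prop:E},
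\begin{align*}
A=\frac{E'(cr)}{E'(r)}\cdot\frac{1-E(r)}{1-E(cr)}\to c^{\beta-1},
\qquad
\theta=\frac1{E(r)}\log\frac{1-E(r)}{1-E(cr)}\to c^\beta-1>0.
\end{align*}
The function $x\mapsto Ae^{-\theta x}$ depends continuously in $C_0$ on $(A,\theta)\in(0,\infty)^2$, since $|\partial_\theta e^{-\theta x}|\leq1/\theta$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}: The population size near explosion}\label{sec:proof}

\subsection{Marginals and transitions}
Take $a=br$ in Proposition \ref{prop:shift} and replace the ratio inside the sum using Proposition \ref{prop:ratio}. For all $0<r\leq R$ and $n\geq1$, this gives
\begin{align}\label{eq:key}
\left|\sum_{m\geq1}Q_{R,r}(n,m)H_b(mE(r))-\frac{g_{R+br}(n)}{g_R(n)}\right|\leq\eta_b(r).
\end{align}
For $R=T$ and $n=1$ the ratio in \eqref{eq:key} is $E'(T+br)/E'(T)$, so
\begin{align}\label{eq:marginal}
\lim_{r\downarrow0}\mathbf E^T\bigl[H_b(E(r)N_{T-r})\bigr]=1.
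\end{align}
For $r=Re^{-t}$ with $t\geq0$, the ratio is within $\eta_{be^{-t}}(R)$ of $H_{be^{-t}}(nE(R))$, so
\begin{align}\label{eq:transition}
\lim_{R\downarrow0}\,\sup_{n\geq1}\left|\sum_{m\geq1}Q_{R,Re^{-t}}(n,m)H_b\bigl(mE(Re^{-t})\bigr)-H_{be^{-t}}(nE(R))\right|=0,
\end{align}
locally uniformly in $t$.

To see what these limits say about Laplace transforms, note that
\begin{align}\label{eq:theta}
H_b(x)=(1+\theta)^\alpha e^{-\theta x},\qquad\text{where }1+\theta=(1+b)^\beta,
\end{align}
and that $\theta$ runs through $(0,\infty)$ as $b$ does. Therefore $\gamma$ is the unique probability measure on $[0,\infty)$ under which every $H_b$ has mean one. Moreover, the linear span $\mathcal D$ of the $H_b$ is an algebra, and is dense in $C_0$ by the Stone--Weierstrass theorem.

\subsection{The limit process}

\begin{proposition}\label{prop:limit}
There is a Feller semigroup $(P_t)_{t\geq0}$ of probability kernels on $[0,\infty)$ with
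\begin{align}\label{eq:dilation}
P_tH_b=H_{be^{-t}},\qquad b>0,\ t\geq0.
\end{align}
Its unique invariant law is $\gamma$, and $P_t(x,\cdot)$ is supported on $[e^{-\beta t}x,\infty)$. Its generator has $\mathcal D$ as a core, and equals $\mathcal L$ on $\mathcal D$ and on compactly supported $C^1$ functions.
\end{proposition}

\begin{proof}
\emph{Existence.} Fix $x,t\geq0$, and let $n_R=\lfloor x/E(R)\rfloor+1$. Let $\mu_R$ be the law of $mE(Re^{-t})$ when $m$ has law $Q_{R,Re^{-t}}(n_R,\cdot)$. By \eqref{eq:transition}, the Laplace transform of $\mu_R$ at the point $\theta$ of \eqref{eq:theta} converges as $R\downarrow0$ to $(1+\theta)^{-\alpha}H_{be^{-t}}(x)$. This limit tends to one as $\theta\downarrow0$. By the continuity theorem for Laplace transforms \cite[Section XIII.1]{Feller}, $\mu_R$ converges weakly to a probability measure $P_t(x,\cdot)$ satisfying \eqref{eq:dilation}. The claim about its support holds because $m\geq n_R$ and $n_RE(Re^{-t})\to e^{-\beta t}x$.

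By \eqref{eq:dilation}, $P_t$ maps $\mathcal D$ into itself, and on $\mathcal D$ we have $P_sP_t=P_{s+t}$ and $\|P_t\phi-\phi\|\to0$ as $t\downarrow0$. Each $P_t$ is a contraction, so these properties extend to $C_0$.

\emph{Invariant law.} Both $H_b$ and $P_tH_b$ have mean one under $\gamma$, so $\gamma$ is invariant. It is the only invariant law, since $P_tH_b\to1$ boundedly as $t\to\infty$.

\emph{Generator.} The map $b\mapsto H_b$ is differentiable in $C_0$, so by \eqref{eq:dilation} the generator sends $H_b$ to $-b\,\partial_bH_b$. To compare this with $\mathcal LH_b$, we use the gamma integrals
\begin{align*}
C_\alpha\int_0^\infty(e^{-\theta u}-1)u^{-\alpha}e^{-u}\,\mathrm du&=(\beta-1)\bigl((1+\theta)^{\alpha-1}-1\bigr),\\
C_\alpha\int_0^\infty(e^{-\theta u}-1)u^{-1-\alpha}e^{-u}\,\mathrm du&=-\beta\bigl((1+\theta)^\alpha-1\bigr),
\end{align*}
the second of which is checked by differentiating in $\theta$. With $c=1+b$ and $1+\theta=c^\beta$, they give
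\begin{align*}
\frac{\mathcal LH_b(x)}{H_b(x)}
&=\beta x(c^\beta-1)-\beta x(c^{\beta-1}-1)+(\beta-1)(c^{-1}-1)\\
&=b\left(\beta c^{\beta-1}x-\frac{\beta-1}c\right)=-b\,\partial_b\log H_b(x).
\end{align*}
So the generator equals $\mathcal L$ on $\mathcal D$. A dense subspace of the domain which is preserved by the semigroup is a core \cite[Proposition 1.3.3]{EK}, and $\mathcal D$ is such a subspace.

Finally, let $\phi\in C^1[0,\infty)$ have compact support. Approximating $e^x\phi'(x)$ uniformly by polynomials in $e^{-x}$, we find $\phi_k\in\mathcal D$ with $|\phi_k'(x)-\phi'(x)|\leq e^{-x}/k$. Then $\psi=\phi_k-\phi$ satisfies $|\psi(x+u)-\psi(x)|\leq ue^{-x}/k$ and $\|\psi\|\leq1/k$. Hence $\phi_k\to\phi$ and $\mathcal L\phi_k\to\mathcal L\phi$ uniformly. Since generators are closed, the generator sends $\phi$ to $\mathcal L\phi$.
\end{proof}

Let $Z=(Z_t)_{t\in\mathbb R}$ be the stationary Markov process with semigroup $(P_t)$ and marginal law $\gamma$. As it is Feller, we may take it to be c\`adl\`ag \cite[Theorem 4.2.7]{EK}. By the support property and right-continuity, almost surely $Z_t\geq e^{-\beta(t-j)}Z_j>0$ for all integers $j$ and all $t\geq j$. Thus $Z$ takes values in $(0,\infty)$.

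\subsection{Finite-dimensional distributions}

\begin{proof}[Proof of Theorem \ref{thm:main}]
It remains to prove the convergence. We show by induction on $k$ that, for $t_1<\dots<t_k$ and $\phi_1,\dots,\phi_k\in\mathcal D$,
\begin{align}\label{eq:fdd}
\lim_{\varepsilon\downarrow0}\mathbf E^T\Biggl[\prod_{i=1}^k\phi_i\bigl(Z^{\varepsilon,T}_{t_i}\bigr)\Biggr]=\mathbf E\Biggl[\prod_{i=1}^k\phi_i(Z_{t_i})\Biggr].
\end{align}
For $k=1$ this follows from \eqref{eq:marginal} by linearity. For $k\geq2$, put $t=t_k-t_{k-1}$ and $R=\varepsilon e^{-t_{k-1}}$. By \eqref{eq:markov}, \eqref{eq:transition} and \eqref{eq:dilation}, replacing $\phi_k(Z^{\varepsilon,T}_{t_k})$ by $P_t\phi_k(Z^{\varepsilon,T}_{t_{k-1}})$ changes the expectation on the left by $o(1)$. The same replacement on the right changes nothing. Since $\phi_{k-1}P_t\phi_k\in\mathcal D$, the induction hypothesis applies.

Products of this kind span a dense subspace of $C_0([0,\infty)^k)$. So \eqref{eq:fdd} gives vague convergence to a probability measure, which is weak convergence.
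\end{proof}

\section{Proof of Corollary \ref{cor:paths}: Convergence of paths}\label{sec:paths}

We use Kurtz's criterion \cite[Theorem 3.8.6 and Remark 3.8.7]{EK} in the following form. Let $X^k$ be c\`adl\`ag $[0,1]$-valued processes. Suppose that for $s\geq0$ and $0\leq u\leq\delta\leq1$, the conditional expectation of $(X^k_{s+u}-X^k_s)^2$ given the past at time $s$ is at most a constant $c_k(\delta)$, where $\lim_{\delta\downarrow0}\limsup_kc_k(\delta)=0$. Then $(X^k)$ is relatively compact in the Skorokhod topology.

\begin{proof}[Proof of Corollary \ref{cor:paths}]
Replacing $\varepsilon$ by $\varepsilon e^{-t_0}$, we may take $t_0=0$. Let $\phi(x)=e^{-x}$ and $X^\varepsilon=\phi(Z^{\varepsilon,T})$. Expand the square and apply \eqref{eq:transition} to $\phi$ and $\phi^2$, with $R=\varepsilon e^{-s}\leq\varepsilon$. This gives
\begin{align*}
\mathbf E^T\bigl[(X^\varepsilon_{s+u}-X^\varepsilon_s)^2\bigm|X^\varepsilon_v,\ v\leq s\bigr]\leq\|P_u\phi^2-\phi^2\|+2\|P_u\phi-\phi\|+o(1)
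\end{align*}
as $\varepsilon\downarrow0$, where the error is deterministic and uniform in $s\geq0$ and $u\in[0,1]$. By strong continuity of $(P_u)$, the criterion applies along any sequence $\varepsilon_k\downarrow0$. Theorem \ref{thm:main} identifies every limit point as $e^{-Z}$. Since $Z$ is locally bounded, we conclude by applying $-\log$ and the continuous mapping theorem.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AD}
\textsc{Abraham, R. and Delmas, J.-F.} (2009).
Williams' decomposition of the L\'evy continuum random tree and simultaneous extinction probability for populations with neutral mutations.
\emph{Stochastic Processes and their Applications} \textbf{119}, 1124--1143.

\bibitem{AN}
\textsc{Athreya, K. B. and Ney, P. E.} (1972).
\emph{Branching Processes}. Springer, Berlin.

\bibitem{BGT}
\textsc{Bingham, N. H., Goldie, C. M. and Teugels, J. L.} (1987).
\emph{Regular Variation}. Cambridge University Press, Cambridge.

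\bibitem{Doob}
\textsc{Doob, J. L.} (1957).
Conditional Brownian motion and the boundary limits of harmonic functions.
\emph{Bulletin de la Soci\'et\'e Math\'ematique de France} \textbf{85}, 431--458.

\bibitem{EK}
\textsc{Ethier, S. N. and Kurtz, T. G.} (1986).
\emph{Markov Processes: Characterization and Convergence}. Wiley, New York.

\bibitem{Feller}
\textsc{Feller, W.} (1971).
\emph{An Introduction to Probability Theory and Its Applications}, Vol.~II, 2nd ed. Wiley, New York.

\bibitem{HJP}
\textsc{Harris, S. C., Johnston, S. G. G. and Pardo, J. C.} (2026).
Behaviour near explosion in continuous-time Galton--Watson trees.
arXiv:2610.01810.

\bibitem{Jacod}
\textsc{Jacod, J.} (1985).
Grossissement initial, hypoth\`ese (H$'$) et th\'eor\`eme de Girsanov.
In \emph{Grossissements de filtrations: exemples et applications}, Lecture Notes in Mathematics \textbf{1118}, Springer, Berlin, 15--35.

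\bibitem{KW}
\textsc{Kawazu, K. and Watanabe, S.} (1971).
Branching processes with immigration and related limit theorems.
\emph{Theory of Probability and Its Applications} \textbf{16}, 36--54.

\bibitem{LFZ}
\textsc{Li, B., Foucart, C. and Zhou, X.} (2024).
Behaviors near explosion of nonlinear CSBPs with regularly varying mechanisms.
arXiv:2404.06145.

\bibitem{LRY}
\textsc{Liu, R., Ren, Y.-X. and Yang, T.} (2023).
Stationary measures and the continuous-state branching process conditioned on extinction.
arXiv:2309.01300.

\bibitem{Pakes}
\textsc{Pakes, A. G.} (1993).
Explosive Markov branching processes: entrance laws and limiting behaviour.
\emph{Advances in Applied Probability} \textbf{25}, 737--756.

\bibitem{Sagitov}
\textsc{Sagitov, S. M.} (1995).
On an explosive branching process.
\emph{Theory of Probability and Its Applications} \textbf{40}, 575--577.

\end{thebibliography}

\end{document}
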